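\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem*{questions}{Questions}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\FML}{\operatorname{FML}}
\newcommand{\lnd}{\operatorname{LND}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ck}{\bar{\mathbf{k}}}
\newcommand{\pgoth}{\mathfrak{p}}
\newcommand{\qgoth}{\mathfrak{q}}
\newcommand{\Xeul}{\mathcal{X}}
\renewcommand{\epsilon}{\varepsilon}
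\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title[Smooth embeddings and the FML-invariant]
{Smooth embeddings of rings with trivial FML-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Locally nilpotent derivation, flexible variety, smooth morphism,
unirational variety, affine space.}
\subjclass[2020]{Primary: 14R10. Secondary: 14R20, 14R15, 14M20, 14G05.}

\begin{abstract}
Let $B$ be an $n$-dimensional affine domain over a field $\bk$ of
characteristic zero, with $\FML(B)=\bk$. Daigle proved that
$\kappa(\pgoth)\otimes_\bk B$ embeds in a polynomial ring for all $\pgoth$ in
some nonempty open subset of $\Spec B$. We prove that the embedding can be made
smooth. More precisely, let $O\subseteq\Spec B$ be the open set on which the
locally nilpotent derivations have rank $n$. If $O$ has a point over a field
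$K$, then there is a smooth surjective morphism $\aff^{n+1}_K\to O_K$. The number
$n+1$ cannot be lowered in general unless the plane Jacobian Conjecture is
false. We also extend Daigle's theorem to every characteristic, and we answer
his question by showing that $B$ need not be unirational over $\bk$.
\end{abstract}

\maketitle

\section*{Introduction}

Rings are commutative and unital, except for the quaternion algebras of
Section~\ref{sec:main}. An \emph{affine $\bk$-domain} is an integral domain of
finite type over a field $\bk$. For such a ring $B$, put
$$
\FML(B)=\bigcap_{\epsilon}\Frac(B^\epsilon)\ \subseteq\ \Frac B,
$$
where $\epsilon$ runs over the $\Ga$-actions on $\Spec B$ defined over $\bk$ and
$B^\epsilon$ is the ring of invariants. In characteristic zero the actions
correspond to the elements of the set $\lnd(B)$ of locally nilpotent
derivations, and the rings $B^\epsilon$ are their kernels. We write $K^{[n]}$
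for a polynomial ring in $n$ variables over $K$, and $R\subseteq K^{[n]}$ if the
$K$-algebra $R$ embeds in it. Following \cite{Dai}, we let $\Xeul_\bk(B)$ be the
set of $\pgoth\in\Spec B$ whose residue field satisfies
$\kappa(\pgoth)\otimes_\bk B\subseteq\kappa(\pgoth)^{[\dim B]}$.

Over an algebraically closed field of characteristic zero, the condition
$\FML(B)=\bk$ means that the group generated by the $\Ga$-actions has an open
orbit, and it forces $B$ to be unirational \cite[Prop.\ 5.1]{AFKKZ}, \cite{Pop}.
For other base fields there is the following result \cite[Thm 3.8]{Dai}.

\begin{quote}
\textbf{Daigle's Theorem.} \it
If $\bk$ has characteristic zero and $B$ is an affine $\bk$-domain with
$\FML(B)=\bk$, then $\Xeul_\bk(B)$ contains a nonempty open subset of $\Spec B$.
\end{quote}

Later work, over algebraically closed fields, has improved the quality of the
maps from affine space. Arzhantsev \cite{Arz} showed that the open orbit is an
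image of some affine space. Kusakabe \cite[Thm 1.2]{Kus2} showed that a smooth
subelliptic complex $n$-fold, such as this orbit, is the image of the smooth
locus of a morphism defined on $\aff^{n+1}$. These morphisms are allowed to have
critical points. Surjections without critical points were obtained in
\cite{Kus1} for compact locally flexible manifolds, but they are holomorphic
rather than algebraic.

Our main result (Thm~\ref{main}) removes the critical points algebraically. It
needs no more variables than Kusakabe's theorem, and it holds over non-closed
fields.

\begin{quote}
\textbf{Main Theorem.} \it
Let $\bk$ be any field and $B$ an affine $\bk$-domain of dimension $n$ with
$\FML(B)=\bk$. Then $\Spec B$ has a smallest nonempty open subset $O$ stable
under all $\Ga$-actions. Let $K/\bk$ be a field extension with
$O(K)\neq\emptyset$, for instance $K=\kappa(\pgoth)$ with $\pgoth\in O$. Then
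$K\otimes_\bk B\subseteq K^{[n]}$. In characteristic zero this embedding can be
chosen flat, and there is a smooth embedding
$$
K\otimes_\bk B\longrightarrow K^{[n+1]}
$$
for which the image of $\aff^{n+1}_K$ is exactly $O_K$.
\end{quote}

In characteristic zero, $O$ is the complement of the common zeros of the
$n\times n$ determinants $\det(D_ib_j)$, where $D_i\in\lnd(B)$ and $b_j\in B$. In
particular, the smooth locus of every flexible complex affine $n$-fold is the
image of a smooth morphism from $\aff^{n+1}$. Replacing $n+1$ by $n$ in the
theorem would disprove the Jacobian Conjecture in the plane (Rem.~\ref{sharp}).

For infinite $K$, the hypothesis $O(K)\ne\emptyset$ is necessary
(Cor.~\ref{criterion}). It can fail for $K=\bk$. Indeed, Ex.~\ref{torsor} gives
rings with $\FML(B)=\bk$ that are not unirational over $\bk$, which answers the
Question at the end of \cite{Dai}. Ex.~\ref{pinch} shows that $\Xeul_\bk(B)$ need
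not be constructible in characteristic zero, even when $\FML(B)=\bk$. This
settles a problem left open in \cite[Section 1]{Dai}. Both examples exist in
every dimension $n\ge3$, and neither can exist for $n\le2$.

The proof of the Main Theorem starts from a morphism $\aff^{n+1}\to O$ whose
critical locus is a cylinder of codimension at least two. We then compose it
with an \'etale endomorphism of $\aff^{n+1}$ that avoids the cylinder.
Section~\ref{sec:etale} supplies such endomorphisms. It adapts the idea behind
Alp\"oge's counterexample to the Jacobian Conjecture in dimension three
\cite{Alp}, namely to mark a simple root of a polynomial. See \cite{vDdB} for
this interpretation, which is credited there to Jiang, and \cite{Gal,Gao} for
further counterexamples. We verify the formulas we need directly.
Section~\ref{sec:orbit} constructs $O$, Section~\ref{sec:smooth} contains the
general position arguments, and Section~\ref{sec:main} gives the theorem and the
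examples.

\medskip
A \emph{variety} over $K$ is a geometrically integral separated $K$-scheme of
finite type. Morphisms and closed subsets are defined over $K$. Points, tangent
spaces and dimension counts refer to an algebraic closure $\bar K$ unless we say
otherwise, and $\dim\emptyset=-\infty$. When $K$ is infinite, a \emph{general}
element of an affine space is a $K$-point of a suitable nonempty open subset of
that space over $\bar K$.


\section{\'Etale endomorphisms of affine space}
\label{sec:etale}

In this section, $K$ is a field of characteristic zero and $Q\subset\aff^3$ is
the smooth quadric surface $\gamma^2=1-8xy$.

\begin{lemma}\label{quadric}
Let $z$ be the coordinate of $\aff^1$. There is an \'etale morphism
$\Lambda=(a,b,c):Q\times\aff^1\to\aff^3$ such that $c=x\gamma$, and such that
$a=z$ and $b=\gamma$ on the surface $c=1$.
\end{lemma}

\begin{proof}
Put $c=x\gamma$, $p=1-c^2$, $e=1+3xy+x^2z$ and
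$$
a_0=\frac{e\,(2+pe-3\gamma^2p^3e^3)}{2x^2},\qquad
b=\frac{1+pe-2\gamma^2p^3e^3}{x}.
$$
Modulo $x^2$ we have $pe\equiv1+3xy$ and $\gamma^2p^3e^3\equiv1+xy$. So $a_0$
and $b$ are regular on $Q\times\aff^1$.

On the open set $x\ne0$, the functions $(x,\gamma,z)$ are coordinates. So are
$(s,c,r)=(1/x,\,x\gamma,\,e/x)$, and the Jacobian matrix of this change is
triangular with diagonal $-x^{-2},x,x$. In the new coordinates,
$$
a_0=sr+\tfrac12pr^2-\tfrac32c^2p^3r^4,\qquad b=s+pr-2c^2p^3r^3 .
$$
(Thus $r$ is a root of $\frac12c^2p^3T^4-\frac12pT^2+bT-a_0$, and $s$ is the
derivative at that root.) As $p$ depends only on $c$,
$$
\frac{\partial(a_0,b)}{\partial(r,s)}
=(s+pr-6c^2p^3r^3)-r\,(p-6c^2p^3r^2)=s .
$$
Hence $da_0\wedge db\wedge dc=\pm\,x^{-1}dx\wedge d\gamma\wedge dz$. Up to a
constant, $x^{-1}dx\wedge d\gamma$ is the Poincar\'e residue form of the smooth
hypersurface $Q$, so it vanishes nowhere. Therefore $(a_0,b,c)$ is \'etale.

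Where $c=1$ we have $p=0$, $b=1/x=\gamma$ and $xy=(1-b^2)/8$, so
$a_0=e/x^2=z+b^2(11-3b^2)/8$. Take $a=a_0-b^2(11-3b^2)/8$.
\end{proof}

\begin{lemma}\label{hyperplane}
Let $N\ge3$ and let $Z$ be a proper closed subset of a hyperplane of $\aff^N$.
Then there is an \'etale morphism $\aff^N\to\aff^N\setminus Z$.
\end{lemma}

\begin{proof}
Choose affine-linear coordinates $(a,b,c,w)$, with $w\in\aff^{N-3}$, such that
$Z\subseteq\{c=1,\ q(a,b,w)=0\}$ for a polynomial $q$ that is monic in $b$, say of
degree $m$. Let $Z'\subset Q\times\aff^{N-2}$ be the inverse image of $Z$ under
$\Lambda\times\id$. It suffices to find an open immersion
$\aff^N\to Q\times\aff^{N-2}$ that avoids $Z'$.

Since $q$ is monic, $x^mq(z,1/x,w)=1-xf$ for some $f\in K[x,z,w]$. By
Lemma~\ref{quadric}, we have $f=1/x=\gamma$ on $Z'$. Put $g=f(1-f)$. Let $\sigma$
be the automorphism of $Q\times\aff^{N-2}$ that preserves $x,z,w$ and is given by
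$$
\gamma\mapsto\gamma+xg,\qquad y\mapsto y-\tfrac18(2\gamma g+xg^2);
$$
its inverse is obtained by changing $g$ to $-g$. On $Z'$ we have $\gamma+xg=1$
and $x\neq0$. Hence $\sigma(Z')\subseteq\ell\times\aff^{N-2}$, where $\ell\subset
Q$ is the line $\{\gamma=1,\ y=0\}$. Finally, $Q\setminus\ell\cong\aff^2$ with
coordinates $y$ and
$$
\mu=\frac{x}{1-\gamma}=\frac{1+\gamma}{8y},
$$
the inverse map being $\gamma=8\mu y-1$, $x=\mu(2-8\mu y)$. So
$\sigma^{-1}\big((Q\setminus\ell)\times\aff^{N-2}\big)$ is an open copy of
$\aff^N$ disjoint from $Z'$.
\end{proof}

\begin{proposition}\label{cylinder}
Let $n\ge1$ and let $Z\subset\aff^n$ be closed with $\dim Z\le n-2$. Then there is
an \'etale morphism $\aff^{n+1}\to\aff^1\times(\aff^n\setminus Z)$.
\end{proposition}

\begin{proof}
We use induction on $n$. If $n=1$ then $Z=\emptyset$. Let $n\ge2$, give $Z$ its
reduced structure, and choose a smooth point $z_i$ of $Z_{\bar K}$ on each
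irreducible component. Consider the directions of the lines joining some $z_i$
to another point of $Z$, the tangent directions of $Z$ at the $z_i$, and the
points at infinity of $Z$. They form a subset of dimension at most $n-2$ of
$\mathbb P^{n-1}$. So a general linear projection $\pi:\aff^n\to\aff^{n-1}$ is
finite on $Z$, and the fibre of $\pi|_Z$ over each $\pi(z_i)$ is the reduced point
$z_i$. We may assume that $\pi$ forgets the last coordinate.

Let $Z_1\subseteq\pi(Z)$ be the support of the cokernel of
$\mathcal O_{\aff^{n-1}}\to\pi_*\mathcal O_Z$. By Nakayama's Lemma it contains no
$\pi(z_i)$, so $\dim Z_1\le n-3$. Over $\aff^{n-1}\setminus Z_1$, the map $\pi|_Z$
is a closed immersion. By induction there is an \'etale morphism
$G:\aff^n\to\aff^1\times(\aff^{n-1}\setminus Z_1)$. Put
$$
Z'=(G\times\id)^{-1}(\aff^1\times Z)\subset\aff^n\times\aff^1 .
$$
Then $\dim Z'\le n-1$, and by base change the projection $Z'\to\aff^n$ is a closed
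immersion. So on $Z'$ the last coordinate is a polynomial in the others, and an
automorphism of $\aff^{n+1}$ carries $Z'$ to a proper closed subset of a
hyperplane. By Lemma~\ref{hyperplane} there is an \'etale morphism
$\aff^{n+1}\to\aff^{n+1}\setminus Z'$. Compose it with $G\times\id$.
\end{proof}


\section{The open set $O(B)$}
\label{sec:orbit}

In this section the base field is arbitrary. Over algebraically closed fields,
results of this kind are found in \cite[Section 1]{AFKKZ} and \cite{Pop}.

\begin{notations}
An \emph{action} is a $\Ga$-action defined over the base field. A \emph{word} is
a finite sequence $S=(\epsilon_1,\dots,\epsilon_r)$ of actions on the same scheme.
For $t\in\aff^r$ we put
$$
S_t=\epsilon_r(t_r)\circ\cdots\circ\epsilon_1(t_1).
$$
The concatenation of two words is written $(S,S')$. The inverses of the $S_t$ are
obtained from the reversed word.
\end{notations}

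\begin{lemma}\label{blocks}
Let $Y$ be a smooth variety and $\mathcal E$ a set of actions whose velocity
fields span the tangent space at every point of $Y$. For each $m\ge1$ there is a
word $S$ in $\mathcal E$ such that, for every point $y$ of $Y$, the morphism
$t\mapsto S_ty$ is smooth at $0$ and its critical locus has codimension at least
$m$.
\end{lemma}

\begin{proof}
Finitely many of the fields span all tangent spaces. The corresponding word $R$
makes $\tau\mapsto R_\tau y$ smooth at $0$ for every $y$. Let $S$ be $R$ repeated
$m$ times. Write $t=(t^1,\dots,t^m)$, $y_0=y$ and $y_j=R_{t^j}y_{j-1}$. If
$\tau\mapsto R_\tau y_{j-1}$ is smooth at $t^j$ for some $j$, then $t\mapsto S_ty$
is smooth at $t$, because the later blocks act by automorphisms. So on the
critical locus each $t^j$ lies in a proper closed subset determined by
$t^1,\dots,t^{j-1}$. This gives codimension at least $m$.
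\end{proof}

In characteristic zero, the next lemma is contained in \cite[Thm 3.8]{Dai}. We
prove it by Artin's method of shortest relations, which works over any field.

\begin{lemma}\label{generic}
Let $B$ be an affine $\bk$-domain with $\FML(B)=\bk$, and let $X=\Spec B$. Then
$X$ is geometrically integral, and for some word $S$ the morphism
$X\times\aff^r\to X\times X$, $(x,t)\mapsto(x,S_tx)$, is dominant.
\end{lemma}

\begin{proof}
Let $F=\Frac B$. First note that a nonzero $f\in F$ invariant under an action
$\epsilon$ lies in $\Frac(B^\epsilon)$. Indeed, if $f=a/b$ with $a,b\in B$, then
$\epsilon^*a=f\,\epsilon^*b$ in $F[u]$. So $f$ is the quotient of the leading
coefficients of $\epsilon^*a,\epsilon^*b\in B[u]$. These coefficients are
invariant, because $\epsilon(u+v)=\epsilon(u)\epsilon(v)$.

For a word $S$, let $I_S$ be the kernel of
$$
F\otimes_\bk B\to F[t_1,\dots,t_r],\qquad f\otimes b\mapsto f(x)\,b(S_tx).
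$$
It is a prime ideal, and setting variables equal to zero gives
$I_{(S,S')}\subseteq I_S\cap I_{S'}$. Since $F\otimes_\bk B$ has finite Krull
dimension, we may choose $S$ with $I_S$ minimal. Then $I_S\subseteq I_{S'}$ for
every word $S'$. We claim that $I_S=0$.

Otherwise, choose $0\ne\sum_{i=1}^mf_i\otimes b_i\in I_S$ with $m$ minimal and
$f_1=1$. By minimality, the $b_i$ are linearly independent over $\bk$. Also by
minimality, the polynomials $b_i(S_tx)$, $2\le i\le m$, are linearly independent
over $F$, hence over $F(u)$. Let $\epsilon$ be any action. Since
$I_S\subseteq I_{(\epsilon,S)}$, we have
$\sum_if_i(x)\,b_i(S_t\epsilon(u)x)=0$. Substituting $\epsilon(-u)x$ for $x$ and
subtracting the original relation, we get
$$
\sum_{i=2}^m\big(f_i(\epsilon(-u)x)-f_i(x)\big)\,b_i(S_tx)=0
\quad\text{in }F(u)[t_1,\dots,t_r].
$$
So every $f_i$ is invariant under every action, and $f_i\in\FML(B)=\bk$. Setting
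$t=0$ in the original relation gives $\sum f_ib_i=0$, a contradiction.

Thus $I_S=0$. Then $B\otimes_\bk B\to B[t_1,\dots,t_r]$ is injective, which gives
dominance. Moreover,
$\ck\otimes_\bk B\subseteq\bar F\otimes_\bk B\subseteq\bar F[t_1,\dots,t_r]$, so
$\ck\otimes_\bk B$ is a domain.
\end{proof}

\begin{proposition}\label{orbit}
Let $B$ be an affine $\bk$-domain of dimension $n$ with $\FML(B)=\bk$. Then
$X=\Spec B$ has a smallest nonempty open subset $O=O(B)$ stable under all actions.
Moreover:
\begin{enumerate}
\item $O$ is smooth over $\bk$, and for some word $S$ the morphism
$O\times\aff^r\to O\times O$, $(x,t)\mapsto(x,S_tx)$, is surjective.
\item In characteristic zero, $O=X\setminus V(J)$, where $J$ is the ideal generated
by all $\det(D_ib_j)_{1\le i,j\le n}$ with $D_i\in\lnd(B)$ and $b_j\in B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S'$ be a word as in Lemma~\ref{generic}. The image of the associated
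morphism contains a nonempty open set $W\subseteq X\times X$. Let $U\subseteq X$
be the first projection of $W$, which is open. For every word $R$ the morphism
$(x,t)\mapsto R_tx$ is open, being an automorphism followed by a projection. Let
$O$ be the union, over all words $R$, of the images of the sets $\{x\in U\}$ under
these morphisms. It is open and stable. Since $X$ is noetherian and words can be
concatenated, a single word $R$ gives all of $O$.

Let $x,y\in O(\Omega)$, where $\Omega\supseteq\bk$ is algebraically closed. Write
$x=R_ax'$ and $y=R_by'$ with $x',y'\in U(\Omega)$. The fibres of $W$ over $x'$ and
$y'$ are nonempty open subsets of the irreducible scheme $X_\Omega$, so they meet.
Thus $S'_cx'=S'_dy'$ for some $c,d$, and
$$
y=R_b\,(S'_d)^{-1}S'_c\,R_a^{-1}x .
$$
This gives the word $S$ in (a). It follows that every nonempty stable open set
contains $O$. As $O_{\ck}$ has a smooth point and a transitive group of
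automorphisms, it is smooth.

(b) Let $x\in X(\ck)$. Suppose that $\det(D_ib_j)(x)\ne0$, and let $R$ be the word
of the actions defined by $D_1,\dots,D_n$. Then the image of $t\mapsto R_tx$ has
dimension $n$. So it meets $O$, and $x\in O$.

Conversely, let $x\in O(\ck)$. By (a) and generic smoothness, $t\mapsto S_tx$ is
smooth at some $t\in\bk^r$. Its partial derivatives there are the vectors
$dS_t(D'_i(x))$, where $D'_i$ is the velocity field of $g_i^{-1}\epsilon_ig_i$ and
$g_i=\epsilon_{i-1}(t_{i-1})\circ\cdots\circ\epsilon_1(t_1)$. Each $g_i$ is defined
over $\bk$, so $D'_i\in\lnd(B)$. The $D'_i(x)$ span $T_xX$, so $x\notin V(J)$.
\end{proof}


\section{Smooth morphisms from affine spaces}
\label{sec:smooth}

In this section, $K$ is a field of characteristic zero and $V$ is a smooth
$K$-variety of dimension $n\ge1$. The first step of the next proof comes from
\cite{Kus2}.

\begin{lemma}\label{interpolation}
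Let $\psi:\aff^r\to V$ be a morphism whose smooth locus maps onto $V$, and let $W$
be a proper closed subset of $V$. There exist a morphism $P_0:\aff^n\to\aff^r$ and
a closed set $Y\subset\aff^n$ such that the set $Y^\circ$ of points of $Y$ at which
$\psi P_0:\aff^n\to V$ is \'etale satisfies
$$
\psi P_0(Y^\circ)\supseteq W\qquad\text{and}\qquad\dim(Y\setminus Y^\circ)\le n-2 .
$$
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the affine space of affine-linear maps $L:\aff^n\to\aff^r$, and
let $U_L$ be the \'etale locus of $\psi L$. The morphism
$(L,a)\mapsto(L,\psi L(a))$ is \'etale on $\{(L,a)\mid a\in U_L\}$, so this set has
open image in $\mathcal L\times V$. By hypothesis, the fibre of that image over any
point of $V$ is nonempty. It therefore contains a $K$-point of $\mathcal L$. By
quasi-compactness there are $L_1,\dots,L_m\in\mathcal L(K)$ with
$V=\bigcup_j\psi L_j(U_{L_j})$.

Let $W_j$ be the closure of $U_{L_j}\cap(\psi L_j)^{-1}(W)$ in $\aff^n$. Then
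\begin{equation}\label{eq:Wj}
W=\bigcup_j\psi L_j(W_j\cap U_{L_j}),\qquad \dim(W_j\setminus U_{L_j})\le n-2 .
\end{equation}
As $\dim W_j<n$, we may choose linear coordinates $(x',x_n)$ such that the
projection $\pi(x',x_n)=x'$ is finite on every $W_j$. We shall cut the $W_j$ into
pieces and move these to disjoint closed subsets of $\aff^n$.

Define closed sets $\aff^{n-1}=T_0\supsetneq T_1\supsetneq\cdots$ as follows. If
$T_l\ne\emptyset$, choose a point $\xi$ of $T_l$, and choose
$\lambda_1,\dots,\lambda_m\in K$ such that the sets $W_j+(0,\lambda_j)$ are pairwise
disjoint over $\xi$. The images under $\pi$ of their pairwise intersections are
closed and do not contain $\xi$. Choose $g\in K[x']$ vanishing on these images, with
$g(\xi)\ne0$. Put $T_{l+1}=T_l\cap\{g=0\}$ and
$$
\tau_{lj}(x',x_n)=\big(x',\,x_n+\lambda_j+1/g(x')\big),\qquad
Y_{lj}=\tau_{lj}\big(W_j\cap\pi^{-1}(T_l\setminus T_{l+1})\big).
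$$
Here $\tau_{lj}$ is an automorphism of the open set $\{g\ne0\}\subseteq\aff^n$, and
$Y_{lj}$ is closed in that open set. It is even closed in $\aff^n$. Indeed, let $h$
be a polynomial vanishing on $W_j$ and monic of degree $d$ in $x_n$. Then
$g^dh(x',x_n-\lambda_j-1/g)$ is a polynomial that vanishes on $Y_{lj}$ and is
congruent to $\pm1$ modulo $g$.

After finitely many steps $T_l$ is empty. The $Y_{lj}$ are pairwise disjoint by
construction. Let $Y$ be their union and $I$ its ideal. The closed subscheme defined
by $I^2$ is the disjoint union of the first infinitesimal neighbourhoods of the
$Y_{lj}$. So there is a polynomial map $P_0$ that agrees with $L_j\tau_{lj}^{-1}$ on
the neighbourhood of $Y_{lj}$, for all $l,j$. These two maps have the same value and
differential at each point of $Y_{lj}$. For fixed $j$ the sets
$\tau_{lj}^{-1}(Y_{lj})$ partition $W_j$, so the assertions follow from
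\eqref{eq:Wj}.
\end{proof}

The next lemma uses the shears of Gromov and Winkelmann \cite{Win}, in the manner of
the transversality theorem of \cite[Section 1]{AFKKZ}.

\begin{lemma}\label{moving}
Let $Z\subset\aff^{n+1}$ be closed of codimension at least two, and let
$U=\aff^{n+1}\setminus Z$. Let $\Phi:U\to V$ be smooth and surjective, and let
$U_0\subseteq U$ be open and nonempty. Then $\Phi(\alpha(U_0))=V$ for some
automorphism $\alpha$ of $U$.
\end{lemma}

\begin{proof}
Put $m=n+1$, and let $C\subset U^m$ be the variety of $m$-tuples of distinct points.
For $0\ne e\in K^{n+1}$, let $\pi_e:\aff^{n+1}\to\aff^n$ be the linear projection
along $e$. If a polynomial $f$ vanishes on $\pi_e(Z)$, then
$a\mapsto a+tf(\pi_e(a))\,e$ is an action on $U$, and hence on $C$.

These actions span the tangent space of $C$ at every point $(a_1,\dots,a_m)$. Indeed,
since $\dim Z\le n-1$, for general $e$ the set $\pi_e(Z)$ is closed and the points
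$\pi_e(a_i)$ are distinct and lie outside it. The vectors $(f(\pi_e(a_i)))_i$ then
span $\bar K^m$. So the span of the velocity fields contains
$(0,\dots,e,\dots,0)$, for each position and for general $e$.

Apply Lemma~\ref{blocks} to $C$ and $m$, obtaining a word $S$ of some length $r$. Put
$$
T=\{(a_i)\in C\mid\Phi(a_1)=\dots=\Phi(a_m)\},\qquad E=C\cap(U\setminus U_0)^m .
$$
The fibres of $\Phi$ are curves, so $\dim T\le n+m$. The codimension of $E$ in $C$ is
at least $m$. By the choice of $S$, for each $y\in C$ the set $\{t\mid S_ty\in E\}$ has
codimension at least $m$. Hence $\{(y,t)\in T\times\aff^r\mid S_ty\in E\}$ has
dimension at most $n+r$, and for general $t$,
$$
\dim\big(T\cap S_t^{-1}(E)\big)\le n .
$$
Put $\alpha=S_t^{-1}$. If a fibre $\Gamma$ of $\Phi$ were disjoint from
$\alpha(U_0)$, then $T\cap S_t^{-1}(E)$ would contain $C\cap\Gamma^m$, which has
dimension $m>n$. So $\alpha(U_0)$ meets every fibre.
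\end{proof}

\begin{proposition}\label{smoothcover}
Assume that there exist:
\begin{enumerate}
\item a morphism $\psi:\aff^r\to V$ whose critical locus $\Sigma$ has codimension at
least two and satisfies $\psi(\aff^r\setminus\Sigma)=V$;
\item a nontrivial action $\epsilon$ on $V$, and a proper closed subset $W$ of $V$
that meets every orbit of $\epsilon$.
\end{enumerate}
Then there is a smooth surjective morphism $\aff^{n+1}\to V$. There is also a flat
quasi-finite morphism $\aff^n\to V$.
\end{proposition}

\begin{proof}
Let $D\neq0$ be the velocity field of $\epsilon$. Take $P_0$, $Y$ and $Y^\circ$ from
Lemma~\ref{interpolation}, and let $h_1,\dots,h_s$ generate the square of the ideal of
$Y$. Consider the maps
$$
P=P_0+h_1A_1+\dots+h_sA_s,
$$
where the $A_i:\aff^n\to\aff^r$ are affine-linear. They are parametrized by an affine
space. Put $\phi_P=\psi P$, and let $Z_P$ be the closed set of points $a\in\aff^n$ at
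which $D(\phi_P(a))$ and the image of $d_a\phi_P$ do not span $T_{\phi_P(a)}V$. We
claim that
\begin{equation}\label{eq:ZP}
\dim Z_P\le n-2\quad\text{for general }P.
\end{equation}
Along $Y$, the maps $P$ and $P_0$ have the same values and differentials. So
$Z_P\cap Y\subseteq Y\setminus Y^\circ$, which has dimension at most $n-2$.

For $a\notin Y$, the map $P\mapsto(P(a),d_aP)$ is an affine-linear surjection onto the
space of pairs $(v,M)$, where $v\in\aff^r$ and $M$ is an $r\times n$ matrix. If
$a\in Z_P$, this pair satisfies one of the following conditions:
\begin{itemize}
\item $v\in\Sigma$;
\item $v\notin\Sigma$, $D(\psi(v))=0$, and the square matrix $d_v\psi\circ M$ is
singular;
\item $v\notin\Sigma$, $D(\psi(v))\ne0$, and the $(n-1)\times n$ matrix obtained from
$d_v\psi\circ M$ by factoring out $D(\psi(v))$ has rank less than $n-1$.
\end{itemize}
Each condition defines a set of codimension at least two. For the first this is (a).
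For the other two, use that $d_v\psi$ is surjective, and that $D(\psi(v))=0$ is a
proper closed condition on $v$. So $\{(P,a)\mid a\in Z_P\setminus Y\}$ has codimension
at least two, and \eqref{eq:ZP} follows.

Fix such a $P$ and define
$$
\Phi:\aff^1\times\aff^n\to V,\qquad\Phi(t,a)=\epsilon(t)\,\phi_P(a).
$$
Each $\epsilon(t)$ is an automorphism that preserves $D$. Hence the smooth locus of
$\Phi$ is $U=\aff^1\times(\aff^n\setminus Z_P)$. It contains $\aff^1\times Y^\circ$,
and $\phi_P(Y^\circ)\supseteq W$, so $\Phi(U)=V$ by (b). Prop.~\ref{cylinder} gives an
\'etale morphism $G:\aff^{n+1}\to U$. Apply Lemma~\ref{moving} to the open set
$U_0=G(\aff^{n+1})$. Then $f=\Phi\circ\alpha\circ G$ is smooth and surjective.

For the last assertion, consider the polynomial maps $H:\aff^n\to\aff^{n+1}$ of degree
at most $n$. Their values at $n+1$ distinct points $a_0,\dots,a_n$ can be prescribed
freely. Since $f$ is smooth, the condition $fH(a_0)=\dots=fH(a_n)$ has codimension
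$n^2$ in the space of maps $H$. So for general $H$, the tuples of distinct points
satisfying it form a set of dimension at most $n(n+1)-n^2=n$. An infinite fibre of
$fH$ would give such a set of dimension at least $n+1$. Thus $fH$ is quasi-finite. It
is flat because its source and target are smooth of the same dimension.
\end{proof}


\section{Embeddings of rings with trivial FML-invariant}
\label{sec:main}

The open set $O(B)$ is defined in Prop.~\ref{orbit}.

\begin{theorem}\label{main}
Let $\bk$ be a field and $B$ an affine $\bk$-domain of dimension $n$ with
$\FML(B)=\bk$. Put $O=O(B)$, and let $K/\bk$ be a field extension with
$O(K)\ne\emptyset$.
\begin{enumerate}
\item We have $K\otimes_\bk B\subseteq K^{[n]}$. In particular,
$O\subseteq\Xeul_\bk(B)$.
\item In characteristic zero, there is a smooth injective $K$-homomorphism
$K\otimes_\bk B\to K^{[n+1]}$ such that the image of
$\aff^{n+1}_K\to\Spec(K\otimes_\bk B)$ is $O_K$.
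\item In characteristic zero, the embedding in \textup{(a)} can be chosen flat.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{generic}, $B$ is geometrically integral. So a dominant morphism from an
affine space to $O_K$ gives an embedding of $K\otimes_\bk B$ in a polynomial ring. If
$n=0$ then $B=\bk$, so assume $n\ge1$. Fix $x\in O(K)$ and a word $S$ as in
Prop.~\ref{orbit}(a). The morphism $\aff^r_K\to O_K$, $t\mapsto S_tx$, is surjective,
so $K\otimes_\bk B\subseteq K^{[r]}$. By a lemma of Eakin, an $n$-dimensional affine
subalgebra of a polynomial ring over a field $K$ embeds in $K^{[n]}$
(\cite[Lemma B]{Eak}; see also \cite[Lemma 1.2]{Dai}). This proves (a).

In characteristic zero, we check the hypotheses of Prop.~\ref{smoothcover} for
$V=O_K$. By Prop.~\ref{orbit}(b), the elements of $\lnd(B)$ span all tangent spaces of
$V$. Let $S'$ be given by Lemma~\ref{blocks} with $m=2$, and put
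$$
\psi(t,t')=S'_{t'}S_tx .
$$
The critical locus of $\psi$ has codimension at least two, since this holds in each
slice on which $t$ is constant. Moreover, $\psi$ is smooth along $\{t'=0\}$, and it
maps that set onto $V$.

Since $n\ge1$ and $\FML(B)=\bk$, there is a nonzero $D\in\lnd(B)$. Choose $s\in B$ with
$Ds\ne0$ and $D^2s=0$. As $\exp(uD)(s)=s+u\,Ds$, every orbit of the corresponding
action on $V$ meets the proper closed subset $W=\{s\cdot Ds=0\}$. Now (b) and (c)
follow from Prop.~\ref{smoothcover}.
\end{proof}

\begin{remarks}\label{sharp}
(i) The image of a smooth morphism from an affine space lies in the smooth locus of
the target. If $\bk$ is algebraically closed of characteristic zero and $\Spec B$ is
flexible in the sense of \cite{AFKKZ}, then $O$ is the whole smooth locus. So the
image in (b) is as large as possible in that case. If moreover $B$ is regular, then
$\bk^{[n+1]}$ is a smooth and faithfully flat $B$-algebra.

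(ii) Let $B=\mathbb C[x^2,xy,y^2]$. The derivations $x\partial_y$ and $y\partial_x$
show that $\FML(B)=\mathbb C$. A smooth homomorphism $B\to\mathbb C^{[2]}$ would give
an \'etale morphism from $\aff^2$ to the smooth locus
$(\aff^2\setminus\{0\})/\{\pm1\}$. Since $\aff^2$ is simply connected, it would lift to
an \'etale endomorphism of $\aff^2$ that omits the origin. So if the plane Jacobian
Conjecture holds, $n+1$ cannot be replaced by $n$ in (b).
\end{remarks}

The criterion of \cite[Cor.\ 3.10]{Dai} asks for a dense set of rational points. One
point of $O(B)$ is enough.

\begin{corollary}\label{criterion}
Let $B$ be an affine $\bk$-domain of dimension $n$ with $\FML(B)=\bk$. For an infinite
field $K\supseteq\bk$, the following are equivalent:
\begin{enumerate}
\item $O(B)$ has a $K$-point;
\item $K\otimes_\bk B\subseteq K^{[n]}$;
\item $K\otimes_\bk B$ is unirational over $K$.
\end{enumerate}
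In particular, if $\bk$ is infinite, $\Xeul_\bk(B)$ consists exactly of the primes
$\pgoth$ such that $O(B)$ has a $\kappa(\pgoth)$-point.
\end{corollary}

\begin{proof}
Thm~\ref{main} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. A
unirational variety over an infinite field has a dense set of rational points, so
(c)$\Rightarrow$(a).
\end{proof}

In the two examples below, $\bk$ is a field of characteristic zero over which there is
a quaternion division algebra $A$, such as $\mathbb Q$ or $\mathbb R$, and $n\ge3$.
This bound on $n$ is optimal: if $n\le2$ and $\FML(B)=\bk$, then
$B\subseteq\bk^{[n]}$ by \cite[Cor.\ 3.10]{Dai}.

\begin{example}\label{torsor}
\emph{There is a smooth affine $\bk$-domain $B$ of dimension $n$ with $\FML(B)=\bk$
such that $K\otimes_\bk B$ is unirational over $K$ if and only if $K$ splits $A$. In
particular, $B$ is not unirational over $\bk$.}

Let $T$ be the scheme of algebra isomorphisms from the matrix algebra $M_2(\bk)$ to
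$A$. It is a torsor under the split group
$\mathrm{PGL}_2=\operatorname{Aut}(M_2)$, hence a smooth affine variety of dimension
three. It has a $K$-point exactly when $K$ splits $A$. Let
$\Spec B=T\times\aff^{n-3}$.

The upper and lower unipotent subgroups of $\mathrm{PGL}_2$ and the coordinate
translations of $\aff^{n-3}$ give actions defined over $\bk$. Their $\ck$-points
generate a group that is transitive on $(\Spec B)(\ck)$. So every element of
$\FML(B)$ is constant over $\ck$, and it lies in $\bk$ because $B$ is geometrically
integral. Transitivity also gives $O(B)=\Spec B$. Now apply Cor.~\ref{criterion}.

To be explicit, recall that $M_2$ is presented by two anticommuting generators of
square $1$. Their images in $A$ are pure quaternions. So for $\bk=\mathbb R$ and $n=3$
we obtain
$$
B=\mathbb R[u_1,u_2,u_3,v_1,v_2,v_3]\Big/
\Big(1+\sum u_i^2,\ \ 1+\sum v_i^2,\ \ \sum u_iv_i\Big).
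$$
\end{example}

\begin{example}\label{pinch}
\emph{There is an affine $\bk$-domain $B'$ of dimension $n$ with $\FML(B')=\bk$ such
that $\Xeul_\bk(B')$ is not constructible.}

Let $B$ be as in Ex.~\ref{torsor}. Choose a prime $\qgoth$ with $\dim B/\qgoth=1$, and
choose $t\in B$ such that $B/\qgoth$ is finite over $\bk[t]$. Put $B'=\bk[t]+\qgoth$.
Then $B$ is finite over $B'$, so $B'$ is affine by the Artin--Tate Lemma. Also,
$\Frac B'=\Frac B$ and $B'/\qgoth=\bk^{[1]}$.

Let $0\ne D\in\lnd(B)$. Its kernel has transcendence degree $n-1\ge2$, so it contains
a nonzero element $h$ of $\qgoth$. The locally nilpotent derivation $hD$ maps $B$ into
$\qgoth$. It therefore restricts to an element of $\lnd(B')$ whose kernel lies in
$\ker D$. Hence $\FML(B')\subseteq\FML(B)=\bk$.

Unirationality depends only on the field of fractions. So, by Cor.~\ref{criterion}, a
prime $\pgoth$ of $B'$ lies in $\Xeul_\bk(B')$ if and only if $\kappa(\pgoth)$ splits
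$A$. Let $\bk(\sqrt d)$ be a quadratic subfield of $A$, and consider the closed line
$\Spec(B'/\qgoth)$. Its infinitely many points $(t-\lambda)^2=d$, with
$\lambda\in\bk$, belong to $\Xeul_\bk(B')$. Its infinitely many $\bk$-rational points
do not. So $\Xeul_\bk(B')$ is not constructible.
\end{example}

We have not been able to settle the following two points.

\begin{questions}
Let $\bk$ have characteristic zero, and let $B$ be an affine $\bk$-domain of dimension
$n\ge3$ with $\FML(B)=\bk$. If $O(B)$ has a $\bk$-point, is there an \'etale
homomorphism $B\to\bk^{[n]}$? If $\Spec B$ has a smooth $\bk$-point, must $O(B)$ have
a $\bk$-point?
\end{questions}

\end{document}
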